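\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Iterated persistence and the interpretability logic of elementary arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\EA}{\mathrm{EA}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ILM}{\mathbf{ILM}}
\newcommand{\ILP}{\mathbf{ILP}}
\newcommand{\ILE}{\mathbf{ILE}}
\newcommand{\ILexp}{\mathbf{IL}_{\mathrm{exp}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\Tr}{\mathcal{P}}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\bx}{{\vartriangle}}
\newcommand{\dm}{{\triangledown}}
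\newcommand{\cone}[1]{#1{\uparrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\Rl}{\mathrm{Re}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\maketitle

\begin{abstract}
We study the interpretability logic of elementary arithmetic $I\Delta_0+\mathrm{EXP}$.
Visser described this logic by Kripke models in 1990, and the problem of giving it an explicit axiomatization has remained open.
First, we solve the problem.
The logic is axiomatized over $\IL$ by a family of principles generated from the persistence principle by two syntactic operations.
Second, we prove that no axiomatization has a bounded number of variables, and that the nesting depth in our family cannot be bounded.
Finally, we prove that the logic does not have the Craig interpolation property.
\end{abstract}

\section{Introduction}

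Interpretability logic records what a theory $T$ can prove about relative interpretability between its own finite extensions.
Its language has a binary modal operator $\rhd$, and $A \rhd B$ is read as ``$T+A$ interprets $T+B$''.
The resulting logic depends on $T$.
Berarducci~\cite{Ber90} and Shavrukov~\cite{Sha88} proved that the logic of Peano arithmetic is $\ILM$.
Visser~\cite{Vis90} proved that the logic of every $\Sigma_1$-sound finitely axiomatized extension of $I\Delta_0+\mathrm{SUPEXP}$ is $\ILP$.
This is the basic logic $\IL$ together with the persistence principle $\PP$: $A \rhd B \to \Box(A \rhd B)$.

Elementary arithmetic $\EA = I\Delta_0+\mathrm{EXP}$ is finitely axiomatizable, but it is too weak for Visser's theorem.
Its interpretability logic $\ILexp$ properly extends $\ILP$.
Visser~\cite{Vis90} described $\ILexp$ by finite Kripke models, which yields a decision procedure but no list of principles.
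Kalsbeek~\cite{Kal91} took up the problem of finding an explicit axiomatization and supplied valid principles.
To our knowledge, no complete system has been given since then.
For surveys of the subject and of its problems, see~\cite{BV06,Vis98}.

The purpose of this paper is to give such a system.
Our method is related to the work of Iwata, Kurahashi, and Okawa~\cite{IKO22} on $\PP$ over a weak base logic.
They showed that, in that setting, $A \rhd B$ can be read as the bimodal formula $[0](A \to \langle 1 \rangle B)$.
They also gave a sequent rule which carries the $\rhd$-formulas of the antecedent over to a premise.
Visser's description of $\ILexp$ reads $A \rhd B$ as $\bx(\dm A \to \dm B)$, where $\bx$ and $\dm$ are the box and the diamond of the provability logic $\GL$.
The obstacle to an axiomatization is that $\bx$ is not in the language, since $\Box$ corresponds to $\bx\bx$.
We use the stronger statement $\bx(A \to \dm B)$, which has the form of the translation of~\cite{IKO22} with both modalities equal to $\bx$.
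Starting from $\PP$, we generate sufficient conditions for this statement inside the original language.
The completeness proof then carries a set of $\rhd$-formulas upward through a model, as the rule of~\cite{IKO22} does through a derivation.

In Section~\ref{Sec_Pre}, we recall the definitions and state Visser's theorem, which is the only arithmetical result that we use.

In Section~\ref{Sec_Ax}, we introduce the iterated persistence principles.
They are defined by three syntactic clauses, none of which refers to provability or validity.
Our main result is that they axiomatize $\ILexp$ over $\IL$ (Theorem~\ref{Main}).

In Section~\ref{Sec_Rel}, we show that the family is necessarily infinite.
No set of axioms with a bounded number of variables axiomatizes $\ILexp$ (Theorem~\ref{Vars}), and no finite nesting level of our family does so (Theorem~\ref{Rank}).
We also prove that $\ILexp$ lacks the Craig interpolation property (Theorem~\ref{NoCIP}), unlike $\IL$ and $\ILP$~\cite{AHD01} and the weak logic of~\cite{IKO22}.
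We have not been able to compare our formulas one by one with those of~\cite{Kal91}.
We therefore claim no priority for the separating formulas of Section~\ref{Sec_Rel}, or for the bare fact that $\ILexp$ has no finite axiomatization.

\section{Interpretability logics and Visser's theorem}\label{Sec_Pre}

This section fixes the modal language, the logic $\ILexp$, and its models.

Formulas are built from propositional variables and $\bot$ by $\to$ and $\rhd$.
The other Boolean connectives are abbreviations, and so are $\Box A :\equiv \neg A \rhd \bot$ and $\Diamond A :\equiv \neg\Box\neg A$.
The operator $\rhd$ binds more weakly than $\land$ and $\lor$, and more strongly than $\to$.
The empty conjunction is $\top$ and the empty disjunction is $\bot$.
A \textit{$\rhd$-formula} is a formula of the form $C \rhd D$.

The logic $\IL$ has the rules Modus Ponens and Necessitation.
Its axioms are all tautologies, the schemes $\Box(A \to B) \to (\Box A \to \Box B)$ and $\Box(\Box A \to A) \to \Box A$, and the following:
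\begin{description}
	\item [J1] $\Box(A \to B) \to A \rhd B$;
	\item [J2] $(A \rhd B) \land (B \rhd C) \to A \rhd C$;
	\item [J3] $(A \rhd C) \land (B \rhd C) \to A \lor B \rhd C$;
	\item [J4] $A \rhd B \to (\Diamond A \to \Diamond B)$;
	\item [J5] $\Diamond A \rhd A$.
\end{description}
Usually $\Box$ is primitive, but then $\Box A \leftrightarrow \neg A \rhd \bot$ is provable, so this makes no difference.
A \textit{logic} is a set of formulas that contains $\IL$ and is closed under the two rules and substitution.
The least logic containing a set $\Sigma$ is denoted by $\IL+\Sigma$.
If $\IL \vdash A \to B$, then $\IL \vdash A \rhd B$.
Hence, by $\J{2}$, we may strengthen the left side and weaken the right side of a $\rhd$-formula.
We do so without comment.

Fix a finite axiomatization of $\EA$.
An \textit{arithmetical interpretation} is a map $f$ from formulas to arithmetical sentences which commutes with the Boolean connectives and sends $A \rhd B$ to the natural formalization of ``$\EA+f(A)$ interprets $\EA+f(B)$''.
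The logic $\ILexp$ is the set of all $A$ such that $\EA \vdash f(A)$ for every such $f$.

\begin{defn}
A \textit{model} is a triple $(W,<,\Vdash)$, where $(W,<)$ is a non-empty finite strict partial order and $\Vdash$ is a valuation of the variables, extended to all formulas as follows.
The set $\cone{x} := \{y \mid x<y\}$ is the \textit{cone} of $x$, and we write $x \Vdash \dm A$ if some point of $\cone{x}$ forces $A$.
The Boolean clauses are as usual, and
\[
	x \Vdash A \rhd B :\iff (\forall u > x)(u \Vdash \dm A \Rightarrow u \Vdash \dm B).
\]
A formula is \textit{valid} if it is forced at every point of every model.
\end{defn}

Three consequences of the definition will be used throughout.
Truth at $x$ depends only on the submodel $\{x\} \cup \cone{x}$ \textit{generated} by $x$.
A $\rhd$-formula forced at $x$ is forced at every point of $\cone{x}$.
Finally, $x \Vdash \Diamond A$ if and only if there are $u$ and $y$ with $x<u<y$ and $y \Vdash A$.

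\begin{fact}[Visser~\cite{Vis90}; see also~\cite{Kal91}]\label{Visser}
A formula belongs to $\ILexp$ if and only if it is valid.
\end{fact}

The arithmetical meaning of $\bx$ is tableaux provability in $\EA$, whose provability logic is $\GL$.
The clause for $\rhd$ is Friedman's characterization of interpretability between finitely axiomatized sequential theories.

\section{Axiomatic aspects of the interpretability logic of elementary arithmetic}\label{Sec_Ax}

This section has three parts.
The first defines the axioms and proves their soundness.
The second gives a criterion for a finite description of a point to be realized in a model.
The third turns each failure of that criterion into an axiom, and deduces the completeness theorem.

\subsection{Iterated persistence principles}

We generate triples $\seq{H,A,F}$ of formulas.
The intended meaning of such a triple is $H \to \bx(A \to \dm F)$.

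\begin{defn}[Persistence triples]
The set $\Tr$ of \textit{persistence triples} is the least set closed under the following clauses.
Here $C,D,E,F,G$ are arbitrary formulas and $n \geq 0$.
\begin{description}
	\item [T1] $\seq{C \rhd D,\ \neg(C \rhd D),\ F} \in \Tr$.
	\item [T2] If $\seq{H_i,A_i,F_i} \in \Tr$ for all $i<n$, then
	\[
		\Bigl\langle \bigwedge_{i<n} \bigl(H_i \land (F_i \rhd F \lor A_i)\bigr),\ \bigvee_{i<n} A_i,\ F \Bigr\rangle \in \Tr.
	\]
	\item [T3] If $\seq{H',A',F} \in \Tr$ and $\seq{H_i,A_i,F \lor G} \in \Tr$ for all $i \leq n$, then $\seq{O \rhd F \lor A',\ A,\ F} \in \Tr$, where
	\begin{align*}
		O & :\equiv \neg A_0 \land \bigwedge_{1 \leq i \leq n} \neg H_i, \\
		A & :\equiv H' \land H_0 \land \neg(E \rhd G) \land \bigwedge_{1 \leq i \leq n} (E \rhd F \lor G \lor A_i).
	\end{align*}
\end{description}
Let $\Tr_d$ be the set of triples that can be obtained with at most $d$ nested applications of T3.
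\end{defn}

\begin{defn}[The logic $\ILE$]
The \textit{iterated persistence principles} are the formulas
\[
	H \to A \rhd F \qquad \text{for } \seq{H,A,F} \in \Tr.
\]
The logic $\ILE$ is obtained by adding them to $\IL$.
The logic $\ILE_d$ is obtained by adding only those with $\seq{H,A,F} \in \Tr_d$.
\end{defn}

The first component of a persistence triple is always a conjunction of $\rhd$-formulas.
The principle given by T1 with $F \equiv \bot$ is exactly $\PP$.
Conversely, an immediate induction gives $\ILP \vdash H \to \Box\neg A$ for every $\seq{H,A,F} \in \Tr_0$.
Thus $\ILE_0 = \ILP$.

\begin{ex}\label{Example}
For $n \geq 2$, put
\[
	B_n :\equiv \Diamond q \land \bigwedge_{i<n} (q \rhd \Diamond p_i), \qquad C_n :\equiv \bigwedge_{i<n} \Diamond p_i.
\]
Apply T3 with $E \equiv q$, $F \equiv C_n$, and $G \equiv \bot$.
As the inputs, take $\seq{\top,\bot,C_n}$ and $\seq{\top,\bot,C_n \lor \bot}$ from T2, and the $n$ triples $\seq{p_i \rhd \bot, \neg(p_i \rhd \bot), C_n \lor \bot}$ from T1.
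The first component of the result is provable in $\IL$, and the second is equivalent to $B_n$.
One application of T2 with $F \equiv C_n \land \neg B_n$ now gives
\[
	\ILE_1 \vdash B_n \rhd C_n \land \neg B_n.
\]
By Lemma~\ref{Separate} and the proof of Theorem~\ref{Vars} below, these formulas cannot all be derived from finitely many valid axioms.
\end{ex}

\begin{prop}\label{Sound}
Let $\seq{H,A,F} \in \Tr$ and let $y<z$ be points of a model.
If $y \Vdash H$ and $z \Vdash A$, then $z \Vdash \dm F$.
\end{prop}
\begin{proof}
We argue by induction on the construction of the triple.
For T1, the hypotheses are contradictory.

For T2, choose $i$ with $z \Vdash A_i$, and let $z^* \geq z$ be a maximal point forcing $A_i$.
Since $y \Vdash H_i$, the induction hypothesis gives $z^* \Vdash \dm F_i$.
Since $y \Vdash F_i \rhd F \lor A_i$, we get $z^* \Vdash \dm(F \lor A_i)$.
By maximality, $z^* \Vdash \dm F$, and so $z \Vdash \dm F$.

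For T3, we first show that for all points $z<v$,
\begin{equation}\label{owner}
	\text{if } z \Vdash A,\ v \Vdash \dm E, \text{ and } v \nVdash \dm(F \lor G), \text{ then } v \Vdash O.
\end{equation}
Since $z \Vdash H_0$ and $v \nVdash \dm(F \lor G)$, the induction hypothesis gives $v \nVdash A_0$.
Let $1 \leq i \leq n$.
Since $z \Vdash E \rhd F \lor G \lor A_i$, some $w>v$ forces $A_i$.
If $v \Vdash H_i$, then $w \Vdash \dm(F \lor G)$ by the induction hypothesis, which is impossible.
This proves (\ref{owner}).

Now suppose that $y<z$, $y \Vdash O \rhd F \lor A'$, $z \Vdash A$, and $z \nVdash \dm F$.
Since $z \nVdash E \rhd G$, there is a $v>z$ with $v \Vdash \dm E$ and $v \nVdash \dm G$.
Also $v \nVdash \dm F$, so $v \Vdash O$ by (\ref{owner}).
Hence $z \Vdash \dm O$, and therefore $z \Vdash \dm(F \lor A')$.
So some $w>z$ forces $A'$.
Since $z \Vdash H'$, the induction hypothesis gives $w \Vdash \dm F$, a contradiction.
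\end{proof}

It follows that every iterated persistence principle is valid.
Indeed, if $x \Vdash H$, $x<u<z$, and $z \Vdash A$, then $z \Vdash \dm F$, and so $u \Vdash \dm F$.

\subsection{Realizable types}

In this subsection and the next, $\Phi$ is a fixed finite set of formulas closed under subformulas.
We work with types over $\Phi$, in the manner of the elimination method that goes back to Pratt~\cite{Pra79}.

A \textit{type} is a set $\Gamma \subseteq \Phi$ such that $\bot \notin \Gamma$ and, for every $B \to C$ in $\Phi$, we have $(B \to C) \in \Gamma$ if and only if $B \notin \Gamma$ or $C \in \Gamma$.
A type is determined by its variables and its set $\Gamma^\rhd$ of $\rhd$-formulas.
Let $\Ty$ be the set of all types.
For $\Gamma \in \Ty$, $U \subseteq \Ty$, and $B \in \Phi$, put
\[
	\wh{\Gamma} :\equiv \bigwedge \Gamma \land \bigwedge_{C \in \Phi \setminus \Gamma} \neg C, \qquad
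	\wh{U} :\equiv \bigvee_{\Gamma \in U} \wh{\Gamma}, \qquad
	[B] := \{\Gamma \in \Ty \mid B \in \Gamma\}.
\]
Up to tautological equivalence, the map $U \mapsto \wh{U}$ preserves the Boolean operations and sends $[B]$ to $B$.

The letter $\Theta$ always denotes a set of $\rhd$-formulas from $\Phi$.
A set $U \subseteq \Ty$ is \textit{$\Theta$-closed} if, for every $C \rhd D \in \Theta$, it meets $[D]$ whenever it meets $[C]$.
A union of $\Theta$-closed sets is $\Theta$-closed.
So every $X \subseteq \Ty$ has a largest $\Theta$-closed subset $\Int_\Theta(X)$.

\begin{lem}\label{Interior}
If $V = \Int_\Theta(X)$, then $\IL \vdash \bigwedge \Theta \to \neg\wh{V} \rhd \neg\wh{X}$.
\end{lem}
\begin{proof}
We use induction on $|X|$.
If $X$ is $\Theta$-closed, then $V=X$ and the claim is clear.
Otherwise, choose $C \rhd D \in \Theta$ such that $X$ meets $[C]$ but not $[D]$, and let $Y := X \setminus [C]$.
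No $\Theta$-closed subset of $X$ meets $[C]$, so $V = \Int_\Theta(Y)$.
The formulas $\neg\wh{Y} \to \neg\wh{X} \lor C$ and $D \to \neg\wh{X}$ are tautologies.
By $\J{2}$ and $\J{3}$, we get $\IL \vdash C \rhd D \to \neg\wh{Y} \rhd \neg\wh{X}$.
The claim follows from the induction hypothesis for $Y$ and $\J{2}$.
\end{proof}

For a point $x$ of a model, let $\tp(x) := \{B \in \Phi \mid x \Vdash B\}$ and $\up(x) := \{\tp(y) \mid x<y\}$.
Then $x \Vdash \bigwedge \Theta$ if and only if $\up(u)$ is $\Theta$-closed for every $u>x$.

\begin{defn}
A \textit{$(\Theta,U)$-model} is a model with a least point $z$, its \textit{root}, such that $\up(z) \subseteq U$ and $\up(v)$ is $\Theta$-closed for every point $v$, including $z$.
Let $\Rl(\Theta,U)$ be the set of types of roots of $(\Theta,U)$-models.
For $\Theta \subseteq \Theta'$, put
\[
	V(\Theta,\Theta',U) := \Int_\Theta\bigl(U \cap \Rl(\Theta',U)\bigr).
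\]
\end{defn}

The set $\Rl(\Theta,U)$ is monotone in $U$, and each of its members includes $\Theta$.
Every generated submodel of a $(\Theta,U)$-model is a $(\Theta,U)$-model.

\begin{lem}\label{Glue}
Let $\Theta \subseteq \Theta'$ and $V = V(\Theta,\Theta',U)$.
Let $\mathcal{M}_1,\ldots,\mathcal{M}_m$, $m \geq 0$, be $(\Theta',U)$-models whose roots have types in $V$.
Then there is a $(\Theta,U)$-model with root $z$ such that:
\begin{enumerate}
	\item $\up(z) = V$ and $z \Vdash \bigwedge \Theta'$;
	\item each $\mathcal{M}_i$ is isomorphic to the submodel generated by a point above $z$.
\end{enumerate}
The values of the variables at $z$ may be prescribed arbitrarily.
\end{lem}
\begin{proof}
Since $V \subseteq \Rl(\Theta',U)$, we can lengthen the list so that every member of $V$ is the type of the root of some $\mathcal{M}_i$.
Put a new root $z$ below the disjoint union of the $\mathcal{M}_i$.
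If $v$ is the root of $\mathcal{M}_i$, then $\up(v)$ is a subset of $U \cap \Rl(\Theta',U)$.
It is $\Theta'$-closed, hence $\Theta$-closed, and so $\up(v) \subseteq V$.
Thus $\up(z) = V$, which is a $\Theta$-closed subset of $U$.
For every $u>z$, the set $\up(u)$ is $\Theta'$-closed.
Therefore the model is a $(\Theta,U)$-model and $z \Vdash \bigwedge \Theta'$.
\end{proof}

\begin{lem}\label{Saturate}
If $\Delta \in \Rl(\Theta,U)$, then some $(\Theta,U)$-model has a root $z$ with $\tp(z) = \Delta$ and $\up(z) = V(\Theta,\Delta^\rhd,U)$.
\end{lem}
\begin{proof}
Take a $(\Theta,U)$-model whose root $y$ has type $\Delta$.
Every $v>y$ generates a $(\Delta^\rhd,U)$-model.
So $\up(y)$ is a $\Theta$-closed subset of $U \cap \Rl(\Delta^\rhd,U)$, and hence $\up(y) \subseteq V(\Theta,\Delta^\rhd,U)$.
Apply Lemma~\ref{Glue} to the submodels generated by the points $v>y$, giving the new root $z$ the valuation of $y$.
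Then $z$ forces $\bigwedge \Delta^\rhd$.
A $\rhd$-formula that fails at $y$ has a witness $v>y$, and a copy of $v$ shows that it fails at $z$.
Thus $\tp(z) = \Delta$.
\end{proof}

\begin{lem}\label{Criterion}
Let $\Delta$ be a type with $\Theta \subseteq \Delta$.
Suppose that for every $E \rhd G \in \Phi \setminus \Delta$ there is a type $\Lambda$ such that:
\begin{enumerate}
	\item[\textup{(i)}] $\Lambda \in V(\Theta,\Delta^\rhd,U)$;
	\item[\textup{(ii)}] $\Lambda \in \Rl(\Delta^\rhd, U \setminus [G])$;
	\item[\textup{(iii)}] $V(\Delta^\rhd,\Lambda^\rhd,U \setminus [G])$ meets $[E]$.
\end{enumerate}
Then $\Delta \in \Rl(\Theta,U)$.
\end{lem}
\begin{proof}
Fix $E \rhd G \in \Phi \setminus \Delta$ and a corresponding $\Lambda$.
By (ii), (iii), and Lemma~\ref{Saturate}, there is a $(\Delta^\rhd, U \setminus [G])$-model whose root has type $\Lambda$ and forces $\dm E$ but not $\dm G$.
It is also a $(\Delta^\rhd,U)$-model.
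By (i), we can apply Lemma~\ref{Glue} with $\Theta' = \Delta^\rhd$ to these models, one for each $E \rhd G$.
Let the new root agree with $\Delta$ on the variables.
It forces the members of $\Delta^\rhd$ and no other $\rhd$-formula of $\Phi$, so its type is $\Delta$.
\end{proof}

\subsection{Proof of the completeness theorem}

We now show that whenever a type is not realizable, a persistence triple accounts for this.

\begin{defn}
A set $Y \subseteq \Ty$ is \textit{$(\Theta,F)$-covered} if there is a triple $\seq{H,A,F} \in \Tr$ such that $\IL \vdash \bigwedge \Theta \to H$ and $\IL \vdash \wh{Y} \to A$.
\end{defn}

\begin{lem}\label{Join}
Suppose that for every $\Delta \in Y$ there is a formula $F_\Delta$ such that $\{\Delta\}$ is $(\Theta,F_\Delta)$-covered and $\IL \vdash F_\Delta \to F \lor \wh{\Delta}$.
Then $Y$ is $(\Theta,F)$-covered.
\end{lem}
\begin{proof}
Let $\seq{H_\Delta,A_\Delta,F_\Delta}$ witness the hypothesis for $\Delta$.
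Since $\IL \vdash \wh{\Delta} \to A_\Delta$, we have $\IL \vdash F_\Delta \rhd F \lor A_\Delta$.
So T2, applied to these triples, gives the required triple.
\end{proof}

\begin{prop}\label{Cover}
If $\Delta \notin \Rl(\Theta,U)$ and $\IL \vdash \neg\wh{U} \to F$, then $\{\Delta\}$ is $(\Theta,F)$-covered.
\end{prop}
\begin{proof}
We use induction on $|U \setminus \{\Delta\}|$, simultaneously for all $\Theta$, $U$, $\Delta$, and $F$.
Let $U_0 := U \setminus \{\Delta\}$.
Then $\Delta \notin \Rl(\Theta,U_0)$ and $\IL \vdash \neg\wh{U_0} \to F \lor \wh{\Delta}$.
By Lemma~\ref{Join}, it suffices to show that $\{\Delta\}$ is $(\Theta,\neg\wh{U_0})$-covered.
So we may assume that $\Delta \notin U$.

If $U^* \subseteq U$ and $\Lambda \in U$, then $|U^* \setminus \{\Lambda\}| < |U| = |U \setminus \{\Delta\}|$.
Hence the induction hypothesis and Lemma~\ref{Join} give the following statement.
\begin{itemize}
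	\item[$(\ast)$] For all $\Theta^*$, $U^* \subseteq U$, and $F^*$ with $\IL \vdash \neg\wh{U^*} \to F^*$, the set $U \setminus \Rl(\Theta^*,U^*)$ is $(\Theta^*,F^*)$-covered.
\end{itemize}

If some $C \rhd D \in \Theta$ is not in $\Delta$, then the triple $\seq{C \rhd D, \neg(C \rhd D), F}$ is as required.
So suppose that $\Theta \subseteq \Delta$.
By Lemma~\ref{Criterion}, there is an $E \rhd G \in \Phi \setminus \Delta$ for which no type satisfies (i)--(iii).
Put $U' := U \setminus [G]$, so that $\IL \vdash \neg\wh{U'} \to F \lor G$.
Let $\Lambda_1,\ldots,\Lambda_n$ list the types that satisfy (i) and (ii).
By $(\ast)$, we can choose persistence triples as follows:
\begin{itemize}
	\item $\seq{H',A',F}$ shows that $U \setminus \Rl(\Delta^\rhd,U)$ is $(\Delta^\rhd,F)$-covered;
	\item $\seq{H_0,A_0,F \lor G}$ shows that $U \setminus \Rl(\Delta^\rhd,U')$ is $(\Delta^\rhd,F \lor G)$-covered;
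	\item for $1 \leq i \leq n$, $\seq{H_i,A_i,F \lor G}$ shows that $U \setminus \Rl(\Lambda_i^\rhd,U')$ is $(\Lambda_i^\rhd,F \lor G)$-covered.
\end{itemize}
Let $\seq{O \rhd F \lor A',A,F}$ be the result of applying T3 to these triples and $E$.
We verify that it covers $\{\Delta\}$.

First we show $\IL \vdash \wh{\Delta} \to A$.
Clearly, $\wh{\Delta}$ implies $H'$, $H_0$, and $\neg(E \rhd G)$.
Let $1 \leq i \leq n$, and put
\[
	X_i := U' \cap \Rl(\Lambda_i^\rhd,U'), \qquad V_i := \Int_{\Delta^\rhd}(X_i) = V(\Delta^\rhd,\Lambda_i^\rhd,U').
\]
Since (iii) fails for $\Lambda_i$, the formula $E \to \neg\wh{V_i}$ is a tautology.
A type outside $X_i$ is either outside $U'$ or in $U \setminus \Rl(\Lambda_i^\rhd,U')$.
So $\IL \vdash \neg\wh{X_i} \to F \lor G \lor A_i$.
By Lemma~\ref{Interior}, we obtain $\IL \vdash \wh{\Delta} \to E \rhd F \lor G \lor A_i$.

It remains to show $\IL \vdash \bigwedge \Theta \to O \rhd F \lor A'$.
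Put
\[
	X := U \cap \Rl(\Delta^\rhd,U), \qquad V := \Int_\Theta(X) = V(\Theta,\Delta^\rhd,U).
\]
Let $\Lambda \in V$.
If $\Lambda$ fails (ii), then $\IL \vdash \wh{\Lambda} \to A_0$.
Otherwise $\Lambda = \Lambda_i$ for some $i \geq 1$, and then $\IL \vdash \wh{\Lambda} \to H_i$.
Thus $\IL \vdash O \to \neg\wh{V}$.
A type outside $X$ is either outside $U$ or in $U \setminus \Rl(\Delta^\rhd,U)$, so $\IL \vdash \neg\wh{X} \to F \lor A'$.
Lemma~\ref{Interior} now gives the claim.
\end{proof}

\begin{thm}[The completeness theorem for $\ILE$]\label{Main}
For every formula $Z$, the following are equivalent:
\begin{enumerate}
	\item $\ILE \vdash Z$.
	\item $Z$ is valid.
	\item $\EA \vdash f(Z)$ for every arithmetical interpretation $f$.
\end{enumerate}
That is, $\ILexp = \ILE$.
\end{thm}
\begin{proof}
$(2 \Leftrightarrow 3)$ is Fact~\ref{Visser}.

$(1 \Rightarrow 2)$: The valid formulas form a logic, and this logic contains the iterated persistence principles by Proposition~\ref{Sound}.

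$(2 \Rightarrow 1)$: Suppose $\ILE \nvdash Z$, and let $\Phi$ be the set of subformulas of $Z$.
There is a type $\Gamma$ with $Z \notin \Gamma$ and $\ILE \nvdash \neg\wh{\Gamma}$.
Let $\Theta := \Gamma^\rhd$.
Fix $E \rhd G \in \Phi \setminus \Gamma$, and put
\[
	U := \Ty \setminus [G], \qquad X := U \cap \Rl(\Theta,U), \qquad V := \Int_\Theta(X).
\]

We claim that $V$ meets $[E]$.
If it does not, then Lemma~\ref{Interior} gives $\IL \vdash \bigwedge \Theta \to E \rhd \neg\wh{X}$.
By Proposition~\ref{Cover} and Lemma~\ref{Join}, the set $\Ty \setminus \Rl(\Theta,U)$ is $(\Theta,G)$-covered, say by $\seq{H,A,G}$.
Then $\IL \vdash \neg\wh{X} \to G \lor A$.
Since $H \to A \rhd G$ is an axiom of $\ILE$, we also have $\ILE \vdash \bigwedge \Theta \to A \rhd G$.
By $\J{2}$ and $\J{3}$, we obtain $\ILE \vdash \bigwedge \Theta \to E \rhd G$.
This contradicts $\ILE \nvdash \neg\wh{\Gamma}$, and the claim is proved.

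By Lemma~\ref{Glue} with $\Theta' = \Theta$, there is a $(\Theta,U)$-model whose root $u$ satisfies $\up(u) = V$.
Thus $u$ forces $\dm E$ but not $\dm G$.
Take one such model for each $E \rhd G \in \Phi \setminus \Gamma$, and put a new root $x$ below their disjoint union, agreeing with $\Gamma$ on the variables.
Then $x$ forces the members of $\Theta$ and no other $\rhd$-formula of $\Phi$.
Hence $\tp(x) = \Gamma$ and $x \nVdash Z$.
\end{proof}

\section{Relational semantic aspects}\label{Sec_Rel}

Here we use one family of finite frames to prove three negative results.
After introducing the frames, we obtain two lower bounds for axiomatizations of $\ILexp$, and then a counterexample to Craig interpolation.

\subsection{Frames with a hidden point}

For $k \geq 0$ and $n \geq 2$, let $\mathcal{F}_{k,n}$ be the strict partial order generated by the following relations, where $i,j<n$:
\begin{gather*}
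	x_0 < x_1 < z_0 < z_1 < \cdots < z_{2k+1} < c, \\
	z_{2k+1} < a_i < b_i < e_i, \qquad\qquad z_{2k} < o_j < a_i \quad (i \neq j).
\end{gather*}
We call $z_1$ the \textit{hidden point}.
Given a valuation, define $\Vdash^-$ in the same way as $\Vdash$, except that the hidden point is deleted from all cones.
That is, $x \Vdash^- A \rhd B$ if, for every $u>x$, the set $\cone{u} \setminus \{z_1\}$ contains a point $y$ with $y \Vdash^- B$ whenever it contains a point $y$ with $y \Vdash^- A$.
This is a special case of the semantics with two relations that Visser~\cite{Vis90} used for $\ILP$.
Let $L_{k,n}$ be the set of formulas $A$ such that $x \Vdash^- A$ for all valuations and all $x \neq z_1$.

\begin{lem}\label{Hidden}\leavevmode
\begin{enumerate}
	\item $L_{k,n}$ is a logic containing $\PP$.
	\item If $x<y$ and $x \Vdash^- A \rhd B$, then $y \Vdash^- A \rhd B$.
	\item At all points $x \geq z_0$, the relations $\Vdash^-$ and $\Vdash$ agree.
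\end{enumerate}
\end{lem}
\begin{proof}
Clause 2 is immediate.
Clause 3 follows by induction on formulas, because the cone of a point $u>z_0$ never contains $z_1$.

For Clause 1, let $x \mathrel{R} y$ mean that $y \neq z_1$ and $x<u<y$ for some $u$.
Under $\Vdash^-$, the operator $\Box$ is the box of $R$, which is transitive and irreflexive.
This gives the two schemes for $\Box$ and closure under Necessitation, and with Clause 2 it gives $\PP$.
For $u>x$, the set $\cone{u} \setminus \{z_1\}$ consists of $R$-successors of $x$ and is closed under $R$.
Every $R$-successor of $x$ lies in such a set.
These facts give $\J{1}$, $\J{4}$, and $\J{5}$, while $\J{2}$, $\J{3}$, and Modus Ponens are immediate.
Closure under substitution follows by using the truth sets of the substituted formulas as a new valuation.
\end{proof}

With $B_n$ and $C_n$ as in Example~\ref{Example}, put
\[
	K_{k,n} :\equiv \Diamond^k B_n \rhd \Diamond^k C_n \land \neg\Diamond^k B_n.
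\]
The \textit{standard valuation} on $\mathcal{F}_{k,n}$ makes $q$ true only at $c$ and $p_i$ true only at $e_i$.

\begin{lem}\label{Separate}\leavevmode
\begin{enumerate}
	\item In every model, $y \Vdash B_n$ implies $y \Vdash \dm C_n$.
	\item $K_{k,n} \in \ILexp \setminus L_{k,n}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. If $y \Vdash B_n$, then some $v>y$ forces $\dm q$.
For each $i$, we get $v \Vdash \dm\Diamond p_i$, and so $v \Vdash \Diamond p_i$.

2. By Clause 1, every point forcing $\Diamond^k B_n$ forces $\dm\Diamond^k C_n$.
Suppose that a cone contains a point forcing $\Diamond^k B_n$, and take a maximal such point.
Some point above it forces $\Diamond^k C_n$, and by maximality that point does not force $\Diamond^k B_n$.
Thus $K_{k,n}$ is valid.

Under the standard valuation and $\Vdash$, the formula $B_n$ holds exactly at the points $\leq z_{2k}$, and $C_n$ holds exactly at the points $\leq z_{2k+1}$.
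Hence $\Diamond^k B_n$ holds exactly at the points $\leq z_0$, and $\Diamond^k C_n$ holds exactly at the points $\leq z_1$.
By Lemma~\ref{Hidden}.3, the set $\cone{x_1} \setminus \{z_1\}$ witnesses that $x_0 \nVdash^- K_{k,n}$.
\end{proof}

\subsection{Lower bounds for axiomatizations}

The first bound applies to every possible choice of axioms.
Its proof is a pigeonhole argument of the kind used in~\cite{MSS79}.

\begin{thm}\label{Vars}
Let $m \geq 0$, and let $\Sigma$ be a set of formulas each of which contains at most $m$ variables.
Then $\IL+\Sigma \neq \ILexp$.
In particular, $\ILexp$ is not finitely axiomatizable over $\IL$ or over $\ILP$.
\end{thm}
\begin{proof}
Let $n := 8^m+1$.
By Lemmas~\ref{Hidden} and~\ref{Separate}, it suffices to show that every valid formula $Z$ with at most $m$ variables belongs to $L_{0,n}$.
Fix a valuation on $\mathcal{F}_{0,n}$, and consider only formulas in the variables of $Z$.
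There are $i \neq j$ such that the chains $a_i<b_i<e_i$ and $a_j<b_j<e_j$ carry the same values of these variables.
Change the valuation at $z_1$ so that it agrees with that at $o_j$.
This does not affect $\Vdash^-$ at any other point.

The cone of $z_1$ consists of the cone of $o_j$, the point $c$, and the $j$-th chain.
The cone of $c$ is empty, and the $j$-th chain is a copy of the $i$-th chain, which lies above $o_j$.
So $z_1$ and $o_j$ satisfy the same $\rhd$-formulas under $\Vdash$, and hence the same formulas.
Moreover, every cone containing $z_1$ contains $o_j$.
By induction on formulas, $\Vdash^-$ and $\Vdash$ therefore agree at all points.
Since $Z$ is valid, we get $x \Vdash^- Z$ for all $x \neq z_1$.
\end{proof}

The second bound shows that the recursion in T3 cannot be cut off.

\begin{lem}\label{Chain}
Let $y_0<y_1<\cdots<y_{2d+1}$ be points of a model such that $\cone{y_j} = \{y_{j+1}\} \cup \cone{y_{j+1}}$ for all $j \leq 2d$.
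Then $y_0 \Vdash H \land A \to \Diamond F$ for every $\seq{H,A,F} \in \Tr_d$.
\end{lem}
\begin{proof}
We use induction on $d$ and, for fixed $d$, on the construction of the triple.
Suppose $y_0 \Vdash H \land A$.
We must show $y_1 \Vdash \dm F$.
For T1, the supposition is contradictory.

For T2, choose $i$ with $y_0 \Vdash A_i$.
The induction hypothesis gives $y_1 \Vdash \dm F_i$, and so some $w>y_1$ forces $F \lor A_i$.
If $w \Vdash A_i$, then $w \Vdash \dm F$ by Proposition~\ref{Sound} applied to $y_0<w$.
In either case, $y_1 \Vdash \dm F$.

For T3, we have $d \geq 1$ and the inputs are in $\Tr_{d-1}$.
Suppose $y_1 \nVdash \dm F$.
Since $y_0 \nVdash E \rhd G$, there is a $v \geq y_1$ with $v \Vdash \dm E$ and $v \nVdash \dm(F \lor G)$.
We claim that $y_1 \Vdash \dm O$.
If $v>y_1$, this follows from (\ref{owner}).

If $v=y_1$, we show $y_2 \Vdash O$.
The induction hypothesis applies to the chain $y_2<\cdots<y_{2d+1}$.
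Since $y_2 \nVdash \Diamond(F \lor G)$, it gives $y_2 \nVdash H_i \land A_i$ for all $i \leq n$.
We have $y_2 \Vdash H_0$, because $H_0$ is a conjunction of $\rhd$-formulas forced at $y_0$.
So $y_2 \nVdash A_0$.
Let $1 \leq i \leq n$.
Since $y_0 \Vdash E \rhd F \lor G \lor A_i$, some $w \geq y_2$ forces $A_i$.
If $w=y_2$, then $y_2 \nVdash H_i$ as just observed.
If $w>y_2$, then $y_2 \nVdash H_i$ by Proposition~\ref{Sound}, because $w \nVdash \dm(F \lor G)$.
This proves the claim.

Since $y_0 \Vdash O \rhd F \lor A'$, some $w>y_1$ forces $A'$.
Since $y_0 \Vdash H'$, Proposition~\ref{Sound} gives $w \Vdash \dm F$, a contradiction.
\end{proof}

\begin{thm}\label{Rank}
For every $d$, we have $\ILE_d \nvdash K_{d+1,2}$.
Hence $\ILE_d \subsetneq \ILexp$.
\end{thm}
\begin{proof}
By Lemmas~\ref{Hidden} and~\ref{Separate}, it suffices to show that $H \to A \rhd F$ belongs to $L_{d+1,2}$ for every $\seq{H,A,F} \in \Tr_d$.
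Fix a valuation on $\mathcal{F}_{d+1,2}$.
At points $x \geq z_0$, the formula holds by Lemma~\ref{Hidden}.3.

Let $x \in \{x_0,x_1\}$ and $x \Vdash^- H$.
Then $z_0 \Vdash H$ by Clauses 2 and 3 of Lemma~\ref{Hidden}.
Suppose that $x<u<z$ and $z \Vdash^- A$.
Then $z \geq z_0$, and so $z \Vdash A$.
If $z=z_0$, then $z_0 \Vdash \Diamond F$ by Lemma~\ref{Chain}.
If $z>z_0$, then $z \Vdash \dm F$ by Proposition~\ref{Sound}.
In both cases, $F$ is forced at some $w>z$ that is not an immediate successor of $z_0$.
Thus $w \in \cone{u} \setminus \{z_1\}$ and $w \Vdash^- F$.
Therefore $x \Vdash^- A \rhd F$.
\end{proof}

\subsection{Failure of the Craig interpolation property}

A logic has the \textit{Craig interpolation property} if, whenever it contains $D \to D'$, it contains $D \to I$ and $I \to D'$ for some $I$ whose variables occur in both $D$ and $D'$.

\begin{thm}\label{NoCIP}
The logic $\ILexp$ does not have the Craig interpolation property.
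\end{thm}
\begin{proof}
Take new variables $r,s,t$, and put
\begin{align*}
	D & :\equiv \Box(r \to B_2) \land \Box(C_2 \to r \lor s), \\
	D' & :\equiv \Box(s \to \Diamond t) \to \Box(r \to \Diamond t).
\end{align*}
We first check that $D \to D'$ is valid.
Suppose that $x \Vdash D \land \Box(s \to \Diamond t)$, $x<u<y$, and $y \Vdash r$.
Let $y^* \geq y$ be a maximal point forcing $r$.
Then $y^* \Vdash B_2$, so some $w>y^*$ forces $C_2$ by Lemma~\ref{Separate}.1.
By maximality $w \nVdash r$, so $w \Vdash s$.
Hence $w \Vdash \Diamond t$, and therefore $y \Vdash \Diamond t$.

Let $\mathcal{M}_1$ be $\mathcal{F}_{0,2}$ with the standard valuation and the ordinary relation $\Vdash$.
Let $\mathcal{M}_2$ be based on the order generated by
\[
	x_0<x_1<z_0<o<a<b<e, \qquad x_1<z_1<a'<b'<e', \qquad x_0<x_1'<z_1,
\]
with $t$ true only at $e'$.
In both models, let $r$ be true only at $z_0$ and $s$ only at $z_1$.
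Then $x_0 \Vdash D$ in $\mathcal{M}_1$.
In $\mathcal{M}_2$, we have $z_1 \Vdash \Diamond t$ and $z_0 \nVdash \Diamond t$, so $x_0 \nVdash D'$.

We assign a \textit{kind} to each point other than $x_1$ and $x_1'$, as in the table below.
A \textit{pattern} of a point $x$ is the set of kinds occurring in a non-empty cone $\cone{u}$ with $u>x$.
The last column is read off directly from the two orders.
\[
\begin{array}{c|l|l|l}
	\text{kind} & \text{points of } \mathcal{M}_1 & \text{points of } \mathcal{M}_2 & \text{patterns} \\ \hline
	0 & b_i,\ e_i,\ c & b,\ e,\ b',\ e' & \text{none} \\
	1 & a_i,\ o_j & a,\ a',\ o & \{0\} \\
	2 & z_1 & z_1 & \{0\} \\
	3 & z_0 & z_0 & \{0\},\ \{0,1\} \\
	4 & x_0 & x_0 & \{0\},\ \{0,1\},\ \{0,1,2\},\ \{0,1,2,3\}
\end{array}
\]
Points of the same kind agree on $r$ and $s$ and have the same patterns.
By induction on formulas, they force the same formulas in the variables $r$ and $s$.
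An interpolant for $D \to D'$ would be such a formula, true at $x_0$ in $\mathcal{M}_1$ and false at $x_0$ in $\mathcal{M}_2$.
So there is no interpolant.
\end{proof}

\section{Concluding remarks}

We have shown that the interpretability logic of $\EA$ is obtained by iterating the persistence principle (Theorem~\ref{Main}).
It is the union of the increasing chain of logics $\ILE_d$, which begins with $\ILP$ and never reaches its union (Theorem~\ref{Rank}).
Every axiomatization needs arbitrarily many variables (Theorem~\ref{Vars}), and the interpolation property of $\ILP$ is lost (Theorem~\ref{NoCIP}).

Theorem~\ref{Vars} concerns systems whose rules are Modus Ponens and Necessitation.
It leaves room for a finite system with further rules.

\begin{prob}
Does $\ILexp$ have a Hilbert system with finitely many axiom schemes and finitely many rule schemes?
\end{prob}

The interpretability logics of $\EA$ and of $I\Delta_0+\mathrm{SUPEXP}$ now both have explicit axiomatizations.
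It is natural to ask about the other finitely axiomatized extensions of $\EA$.

\begin{prob}
Which logics are the interpretability logics of $\Sigma_1$-sound finitely axiomatized extensions of $\EA$?
Does any $\ILE_d$ with $d \geq 1$ occur among them?
\end{prob}

\end{document}
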